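\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\bbC{\mathbb{C}}
\def\cA{{\cal A}}\def\cD{{\cal D}}\def\cI{{\cal I}}
\def\cN{{\cal N}}\def\cP{{\cal P}}\def\cV{{\cal V}}
\def\gl{\mathfrak{gl}}\def\gk{\mathfrak{k}}\def\gb{\mathfrak{b}}
\def\l{\lambda}\def\del{\partial}\def\th{\theta}
\def\sdet{{\rm sdet}\,}\def\Pf{{\rm Pf}\,}
\newcommand{\eq}[1]{(\ref{#1})}

\begin{document}

\begin{center}
{\Large\bf Multipoint Correlation Functions in\\[4pt]
$D=6$, $(2,0)$ Analytic Superspace}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{20pt}

\noindent{\bf Abstract}

\medskip\noindent
The superconformal Ward identities and internal analyticity conditions are
solved for any number of half-BPS operators of even total charge in $D=6$,
$(2,0)$ superconformal field theory. Every solution, nilpotent terms included,
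is locally a superposition of inverse square roots of superdeterminants.
Next-to-extremal correlators are shown to have the free form for any number of
points, and next-to-next-to-extremal ones to be determined by a single function.
The five-point function of supercurrents is proved to be fixed by its leading
component, a property which fails for higher charges.

\section{Introduction}

The $(2,0)$ theories in six dimensions describe coincident M5-branes and are
conjectured to be dual to M-theory on $AdS_7\times S^4$ \cite{mal}. As no
Lagrangian is known for them, exact information on their correlation functions
has to come largely from symmetry. The simplest operators are the half-BPS
multiplets $A_p$, among which $A_2$ is the supercurrent. Howe \cite{howe}
treated these as analytic superfields, obtained their two- and three-point
functions, and argued heuristically that extremal correlators have the free
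form. He noted that beyond four points there are nilpotent invariants, and that
these are singular in the internal coordinates. The problem is to find all the
combinations in which the singularities cancel.

For four points this was done in \cite{as,dgs,heslop}; see \cite{ah,woolley} for
later developments. The closest precedent for the present work is that of Heslop
\cite{heslop}, who expanded the four-point function in orthosymplectic
invariants labelled by Young diagrams of bounded height. He also expressed
higher-point functions in terms of invariants, with analyticity still to be
imposed. Eden, Ferrara and Sokatchev \cite{efs} used the OPE to establish the
free form of extremal correlators for any number of points, and of
next-to-extremal ones for four points, as conjectured in \cite{dp}. Multipoint
Ward identities have since been studied for line defects \cite{line} and for
$N=4$ Yang-Mills theory \cite{mueller,bdhs}. Grassmannian integrals which satisfy
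Ward identities in three and four dimensions, similar in spirit to the formula
below, appear in \cite{grass}. We know of no general solution beyond four points
in the $(2,0)$ case.

In this paper we give such a solution. For a correlator
$\langle p_0\,p_1\ldots p_n\rangle$ of operators $A_{p_i}$, $n\geq2$, we set
\be
e=p_1+\cdots+p_n-p_0 ,
\ee
so that $e=0$ is extremal and $e=2$ next-to-extremal. After setting up the
problem in sections 2 and 3, we find all solutions for even $e$ in section 4 and
discuss low charges in section 5. We then treat $e\leq4$ for all $n$, and
finally determine when a five-point function is fixed by its leading component.
The general solution is local: it determines a correlator everywhere by analytic
continuation, but we do not characterise the data for which the continuation is
regular. For odd $e$ we show only that there is no solution below $e=5$. Odd $e$
does not occur in a theory with the symmetry $A_p\to(-1)^pA_p$.

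\section{The Ward identities in analytic superspace}

We use the coordinates of \cite{heslop}. A point of complexified analytic
superspace is a graded antisymmetric $(4|2)\times(4|2)$ matrix $X^{AB}$. It can
be viewed as a bilinear form on vectors $v=(u,\psi)$ with four even and two odd
components,
\be
X(v,v')=u^Txu'+u^T\l\psi'-u'^T\l\psi+\psi^Ty\psi' .
\ee
The spacetime coordinate $x^{\alpha\beta}$ is antisymmetric, the internal
coordinate $y^{ab}$ is symmetric, and $\l^{\alpha a}$ is odd. Superconformal
transformations take the form
\be
\delta X=B+RX+XR^{sT}+XCX,\qquad
\delta A_p=\cV A_p+p\,{\rm str}(R+XC)A_p ,
\ee
where $\cV$ is the corresponding vector field. The propagator is
$g_{ij}=\sdet(X_i-X_j)^{-1}$, with leading component proportional to
$\det y_{ij}/x_{ij}^4$.

We use $C$ to send point $0$ to infinity and define $G(X_1,\ldots,X_n)$ to be
the limit of $(\sdet X_0)^{p_0}\langle p_0\ldots p_n\rangle$. The remaining Ward
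identities state that $G$ is translation invariant and $\gl(4|2)$ covariant,
\be
\sum_i\frac{\del G}{\del X_i}=0,\qquad
G(gX_ig^{sT})=(\sdet g)^{-e}\,G(X_i),
\label{ward}
\ee
the second equation being understood infinitesimally. The odd part of $\gl(4|2)$
consists of eight generators $Q$ and eight generators $S$,
\be
\begin{array}{llll}
Q:&\delta x=\l\epsilon^T+\epsilon\l^T,&\delta\l=\epsilon y,&\delta y=0,\\[2pt]
S:&\delta x=0,&\delta\l=x\eta,&\delta y=\l^T\eta-\eta^T\l .
\end{array}
\label{qs}
\ee

The field $A_p$ must also be holomorphic on the whole internal space, a quadric
of which $y$ covers one patch. Its leading component then has degree at most $p$
in $y^{11}$. Since translations and $\gl(4|2)$ preserve holomorphicity, $A_p$ is
annihilated by $(\del/\del y^{11})^{p+1}$ and all its $\gl(4|2)$ partners. Thus
\be
\del_{i[A_1A_2}\cdots\del_{iA_{2p_i+1}A_{2p_i+2}]}\,G=0,\qquad i=1,\ldots,n,
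\label{short}
\ee
with graded antisymmetrisation. Conversely, this shortening condition is
superconformally covariant and bounds the degree in $y_i$. The internal algebra
therefore acts locally finitely on its solutions, and they extend over the
quadric. No further condition arises at point $0$, which can be moved to
infinity from any position.

It follows that $G$ is a polynomial in $y$ and $\l$. By \eq{ward}, each of its
monomials carries exactly $e$ internal indices equal to $1$ and $e$ equal to
$2$. In particular $G=0$ for $e<0$.

Physical correlators are real-analytic at separated Euclidean points. Since such
configurations form a connected set, a correlator is determined by its Taylor
series at any one of them. We choose the collinear configuration
\be
X_i^0=c_iI,\qquad I:\quad x={\rm diag}(\varepsilon,\varepsilon),\quad\l=0,\quad y=1,
\ee
where $\varepsilon$ is the $2\times2$ epsilon matrix and the $c_i$ are distinct
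real numbers with $c_1=0$, $c_2=1$. The stabiliser $\gk$ of $X^0$ in $\gl(4|2)$
is orthosymplectic. By a solution we shall mean a formal power series at $X^0$
which obeys \eq{ward} and \eq{short}. Because the $\gl(4|2)$ orbit of $I$ is
open, any series obeying \eq{ward} is determined by its restriction to the slice
$X_1=0$, $X_2=I$.

\section{Derivatives and Young diagrams}

We need the following results from \cite{br}. For any super vector space $U$ one
has $U^{\otimes 2k}=\bigoplus_\mu U_\mu\otimes[\mu]$. Here $\mu$ is a Young
diagram with $2k$ boxes, rows $\mu_r$ and columns $\mu'_r$, $[\mu]$ is the
corresponding representation of the symmetric group, and $U_\mu$ is irreducible
or zero. For $V=\bbC^{4|2}$ the module $V_\mu$ is non-zero precisely when
$\mu_5\leq2$, and its highest weight is
\be
\big(\mu_1,\mu_2,\mu_3,\mu_4\,\big|\,\max(\mu'_1-4,0),\max(\mu'_2-4,0)\big).
\label{hw}
\ee
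For $E=\bbC^e$ the module $E_\mu$ is non-zero precisely when $\mu$ has at most
$e$ rows. We call $\mu$ even if all its columns have even length. The span $\Pi$
of the oriented pairings of $2k$ objects, on which reversing a pair acts as
$-1$, contains each even $[\mu]$ once and nothing else \cite{mac}.

Let $\cD$ be the algebra of polynomials in the derivatives
$\del_3,\ldots,\del_n$ along the slice. Let $\cP$ be the algebra of polynomials
in antisymmetric $e\times e$ matrices $s_3,\ldots,s_n$. Then
\be
\cD=\bigoplus_\mu V_\mu\otimes M_\mu,\qquad
\cP=\bigoplus_\mu E_\mu\otimes M_\mu ,
\label{dec}
\ee
with the \emph{same} multiplicity spaces $M_\mu$, since both algebras are values
of the functor $U\mapsto{\rm Sym}(\Lambda^2U\otimes\bbC^{n-2})$. When all $n$
points are included we write $\tilde\cD$, $\tilde\cP$ and $\tilde M_\mu$.

Analyticity now takes a simple form. \emph{If $G$ is polynomial in $y$ and obeys
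\eq{ward}, it is annihilated by every operator in $\tilde\cD$ whose diagram has
more than $e$ rows.} Indeed, the operators which annihilate $G$ form a
$\gl(4|2)$ module. Each copy of $V_\mu$ contains a non-zero operator with
$\mu'_1$ internal indices equal to $1$, obtained by filling the first column
with this odd index. For $\mu'_1>e$ this operator removes more such indices than
$G$ possesses. It therefore annihilates $G$, and by irreducibility so does the
whole of $V_\mu$. In particular \eq{short} is automatic when $2p_i\geq e$.

Next consider the functional $D\mapsto DG(X^0)$ on $\cD$, which is
$\gk$-invariant. We use a standard argument for spherical representations. If
$\gb$ denotes the triangular matrices, the map $R\mapsto RI+IR^{sT}$ takes $\gb$
onto all graded antisymmetric matrices, so that $\gl(4|2)=\gk+\gb$. By the
Poincar\'e--Birkhoff--Witt theorem, a $\gk$-invariant functional on $V_\mu$ is
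then determined by its value on the highest weight vector. It is therefore
unique up to a factor.

For this value to be non-zero, invariance under the diagonal part of $\gk$
requires $\mu_1=\mu_2$ and $\mu_3=\mu_4$. Furthermore, the reflection of either
internal index fixes $X^0$ and multiplies $G$ by $(-1)^e$, so the last two
entries of \eq{hw} must have the parity of $e$. For odd $e$ this forces
$\mu'_1\geq5$, and hence \emph{there is no solution with $e=1$ or $e=3$}. From
now on $e$ is even. The conditions then say that $\mu$ is even, and so only the
diagrams in
\be
\Lambda=\{\mu\ :\ \mu\ \hbox{even},\ \ \mu'_1\leq e,\ \ \mu_5\leq2\}
\ee
can contribute to $G$.

\section{The general solution}

Let $J={\rm diag}(\varepsilon,\ldots,\varepsilon)$ be the $e\times e$ symplectic
matrix, and let $\Sigma$ be the affine space of antisymmetric matrices
$s_1,\ldots,s_n$ such that
\be
\sum_is_i=0,\qquad\sum_ic_is_i=J .
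\ee
We take $s_3,\ldots,s_n$ as coordinates, so that $\cP$ is the ring of
polynomials on $\Sigma$. For $s\in\Sigma$ we define
\be
K(s,X)=\sdet\Big(\sum_is_i\otimes X_i\Big)^{-1/2}
=\frac{\Pf({\bf y}+\boldsymbol\l^T{\bf x}^{-1}\boldsymbol\l)}{\sqrt{\det{\bf x}}},
\label{kernel}
\ee
where ${\bf x}=\sum s_i\otimes x_i$, and similarly for ${\bf y}$ and
$\boldsymbol\l$. The sign is fixed by $K(s,X^0)=1$. Equivalently,
\be
K(s,X)\propto\int\prod_{r=1}^ed^{4|2}v_r\,
\exp\Big(-\tfrac12\sum_is_i^{rt}X_i(v_r,v_t)\Big),
\label{gauss}
\ee
the integral being evaluated by Wick's rule. The kernel $K$ is polynomial in $y$
and obeys \eq{ward}, as one sees by changing variables in \eq{gauss}. Its Taylor
coefficients at $X^0$ are polynomials in $s$. The use of \eq{gauss} to compare
the two algebras in \eq{dec} is an instance of the dual pair method of R.~Howe
\cite{rhowe}; related Cauchy identities for four points are given in \cite{ah}.

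For even $\mu$ with at most $e$ rows, $E_\mu$ contains a unique $Sp(e)$-invariant
line, spanned by a vector $j_\mu$. The ideal in $\tilde\cP$ generated by the
Pfaffians of size $2p_i+2$ of the matrices $s_i$ has the form
$\bigoplus E_\mu\otimes N_\mu$, with $N_\mu\subset\tilde M_\mu$ independent of
the underlying vector space. We set
\be
\cA=\bigoplus_{\mu\in\Lambda}j_\mu\otimes M_\mu,\qquad
\cN=\sum_{\mu\in\Lambda}(j_\mu\otimes N_\mu)\big|_\Sigma .
\ee
Thus $\cA$ consists of the $Sp(e)$-invariant polynomials on $\Sigma$, with the
components $\mu_5>2$ omitted. The space $\cN$ is zero if all $2p_i\geq e$.

Our main result is the following. \emph{The Taylor coefficients of $K$ span
$\cA$, and $\cN\subset\cA$. The formula
\be
G(X)=\rho\big(K(\,\cdot\,,X)\big)
\label{main}
\ee
is a one-to-one correspondence between solutions of \eq{ward} and \eq{short} and
linear functionals $\rho$ on $\cA/\cN$. The series $G$ converges near $X^0$ if
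and only if $\rho$ is given by a compactly supported complex measure on
$\Sigma$, and then}
\be
G(X)=\int_\Sigma d\rho(s)\ \sdet\Big(\sum_is_i\otimes X_i\Big)^{-1/2}.
\ee

We begin by computing the Taylor coefficients. We claim that, for $d\in V_\mu$
and $m\in\tilde M_\mu$,
\be
(d\otimes m)K\big|_{X^0}=\omega_\mu(d)\,(j_\mu\otimes m)\big|_\Sigma
\quad\hbox{if }\mu\in\Lambda,
\label{coef}
\ee
where $\omega_\mu$ is a non-zero $\gk$-invariant functional, and that the
left-hand side vanishes for all other $\mu$.

Under the integral \eq{gauss}, $\del_{iAB}$ acts as multiplication by a constant
times $s_i^{rt}v_{rA}v_{tB}$. In other words, the matrix $v$, viewed as a linear
map $V\to E$, is applied to every index, while $m$ is untouched. At $X^0$ the
Gaussian weight is independent of $s$ and has propagator $J^{-1}\otimes I^{-1}$.
By Wick's rule, the average of $v^{\otimes2k}$ is then the composition
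\be
V^{\otimes2k}\longrightarrow\Pi\longrightarrow E^{\otimes2k}.
\label{wick}
\ee
The first map contracts with $I^{-1}$ along each pairing, and the second inserts
$J^{-1}$ along that pairing. Both commute with permutations. By Schur's lemma
they vanish on the $\mu$-component unless $\mu$ is even, in which case they have
the form $\omega_\mu\otimes1$ and $j_\mu\otimes1$.

If $\omega_\mu$ were zero, all the polynomials in
$V_\mu\subset{\rm Sym}^k(\Lambda^2V)$ would vanish at $I^{-1}$. This space is a
$\gl(4|2)$ module and the orbit of $I^{-1}$ is open, so they would vanish
identically, which means that $V_\mu=0$. The same argument shows that the second
map is non-zero unless $E_\mu=0$. This proves \eq{coef}.

Applying \eq{coef} to $\cD$, we see that the coefficients of $K$ along the slice
span $\cA$. Its other coefficients are linear combinations of these by
\eq{ward}. In particular $\cN\subset\cA$, and $\rho$ is determined by $\rho(K)$.

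Now let $G$ be a solution. By section 3 there are functionals $\rho_\mu$ on
$M_\mu$ such that
\be
(d\otimes m)G(X^0)=\omega_\mu(d)\rho_\mu(m),\qquad\mu\in\Lambda,
\ee
and all other derivatives along the slice vanish. Define
$\rho(j_\mu\otimes m)=\rho_\mu(m)$. Then $G$ and $\rho(K)$ agree on the slice and
both obey \eq{ward}, so they are equal.

Conversely, $\rho(K)$ obeys \eq{ward} for any $\rho$. It obeys \eq{short} if and
only if $D\rho(K)$ vanishes at $X^0$ for every $D$ in the ideal generated by the
operators in \eq{short}. This ideal is $\bigoplus V_\mu\otimes N_\mu$, so by
\eq{coef} the condition is exactly $\rho(\cN)=0$. The correspondence \eq{main} is
thus established.

It remains to discuss convergence. A compactly supported measure clearly gives
an analytic $G$. For the converse we give tensors their standard Hermitian
norms, for which \eq{dec} is orthogonal with the same norm on $M_\mu$ in both
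algebras. We write $C$ for various constants independent of the degree $k$.
There are $(2k-1)!!$ pairings, all related by permutations, so the
Hilbert--Schmidt norms of the maps in \eq{wick} give
\be
\|\omega_\mu\|\,\|j_\mu\|\geq C^{-k}\,\frac{(2k-1)!!}{\dim[\mu]}\,
\|P_\mu(I^{-1})^{\otimes k}\|\,\|P_\mu(J^{-1})^{\otimes k}\| .
\label{norm}
\ee
Here $P_\mu$ projects on the $\mu$-component, and $\dim[\mu]\leq e^{2k}$.

Each of the last two factors is at least $C^{-k}$. To see this, pair it with the
highest weight vector $\Delta_\mu$ in ${\rm Sym}^k(\Lambda^2V)$ or
${\rm Sym}^k(\Lambda^2E)$. All columns of $\mu\in\Lambda$ after the second have
length $2$ or $4$, so that
\be
\Delta_\mu=\Delta_{\mu^0}\,\Delta_{(1^2)}^a\,\Delta_{(1^4)}^b ,
\ee
where $\mu^0$ consists of the first two columns and ranges over a finite set.
Each factor is non-zero at $I^{-1}$ or $J^{-1}$, by the highest weight argument
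of section 3. Values multiply and norms are submultiplicative, which gives the
bound.

The left-hand side of \eq{norm} is therefore at least $k!\,C^{-k}$. Hence every
$f\in\cA$ of degree $k$ can be written as $DK|_{X^0}$ with
$\|D\|\leq C^k\|f\|/k!$. If $G$ converges, Cauchy's estimate gives
$|\rho(f)|=|DG(X^0)|\leq C^k\|f\|$. Thus $\rho$ is continuous in the supremum
norm on a sufficiently large torus in $\Sigma$, and the Hahn--Banach and Riesz
theorems provide the measure.

As a check, consider four points with $2p_i\geq e$. Then $M_\mu$ is
one-dimensional for each $\mu\in\Lambda$. The lengths $\mu_1=\mu_2$ and
$\mu_3=\mu_4$ are unbounded, and there are $\frac12\frac e2(\frac e2-1)$
possibilities for the remaining rows. This reproduces the number of two-variable
functions found in \cite{dgs}.

\section{Operators of low charge}

The condition $\rho(\cN)=0$ holds for any measure supported where
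\be
{\rm rank}\,s_i\leq2p_i,\qquad i=1,\ldots,n .
\label{rank}
\ee
In many cases these rank conditions give the whole answer. Let $\cI\subset\cP$ be
the ideal generated by the Pfaffians which express \eq{rank}. Let $\cI_0$ be the
corresponding ideal on the linear space $\Sigma_0$ defined by
$\sum s_i=\sum c_is_i=0$. We claim that \emph{if the zero set of $\cI_0$ has the
expected codimension $\sum_{2p_i<e}\binom{e-2p_i}{2}$, then $\cN=\cA\cap\cI$}.
Every solution then comes from a functional on $\cP/\cI$, and no further
condition is needed.

Pfaffian ideals define Cohen--Macaulay rings, with the codimensions just stated
\cite{kl}. The hypothesis therefore implies that the entries of $\sum s_i$ and
$\sum c_is_i$ form a regular sequence in the quotient of $\tilde\cP$ by the
Pfaffians. This graded quotient is then free over the polynomials in these
entries. Consequently the highest-degree part of any element of $\cI$ lies in
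$\cI_0$.

If $f\in\cA\cap\cI$, its highest-degree part thus lies in $\cA\cap\cI_0$.
Restriction to $\Sigma_0$ is $GL(e)$-equivariant, so this part is the
restriction of an element of $\bigoplus_{\mu\in\Lambda}j_\mu\otimes N_\mu$.
Restricting the same element to $\Sigma$ gives a member of $\cN$ with the same
highest-degree part as $f$. Subtracting it and using induction on the degree, we
find $f\in\cN$. The opposite inclusion is obvious.

The hypothesis holds whenever two of $p_1,\ldots,p_n$ are at least $e/2$, since
the other $s_i$ are then independent coordinates on $\Sigma_0$. If $p_0$ is
chosen to be the largest charge, this covers all four-point functions.

It also holds for five points when $e=6$ and all $p_i\geq2$, which includes
$\langle22222\rangle$ and $\langle pp222\rangle$. On $\Sigma_0$ one can write
$s_i\propto\alpha+c_i\beta$, and the conditions are a subset of the four
equations $\Pf(\alpha+c_i\beta)=0$. It suffices to show that the four together
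have codimension four. They say that the cubic $\Pf(\alpha+t\beta)$ vanishes
identically. Take $\alpha+t\beta$ to be block off-diagonal, with its $3\times3$
block given by multiplication by a polynomial $a(z)$ of degree at most three on
$\bbC[z]/(z^3-t)$. Its Pfaffian is $\pm\prod_{z^3=t}a(z)$, which vanishes
identically only for $a=0$. The cone in question thus meets a four-dimensional
linear space only at the origin, as required.

When the hypothesis fails, \eq{main} still gives all solutions, but we have not
shown that they all come from \eq{rank}.

\section{Near-extremal correlation functions}

For $e=0$ we have $K=1$ and $G$ is constant. This recovers the extremal form
$\prod_ig_{0i}^{p_i}$ of \cite{efs} without using the OPE.

For $e=2$ and $e=4$ the condition $\mu_5\leq2$ is vacuous. Consider the single
component
\be
f(x_1,\ldots,x_n)=G\big|_{\l_i=0,\ y_i=c_i1}.
\ee
On this locus the Pfaffian in \eq{kernel} is constant, so that
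$f=\rho\big((\det{\bf x})^{-1/2}\big)$. This is the construction of section 4
with $V$ replaced by $\bbC^4$, for which no diagram has more than four rows. The
same proof shows that the Taylor coefficients of $(\det{\bf x})^{-1/2}$ span
$\cA$. For $e=4$ it also shows that every $\gl(4)$ covariant, translation
invariant series arises in this way, with the same criterion for convergence.

We conclude that \emph{for $e\leq4$ and any number of points, the whole
supercorrelator is determined by $f$. For $e=4$ and $p_i\geq2$, the germ of $f$
can be any Poincar\'e invariant analytic function which is homogeneous of degree
$-8$.} This extends the single-function form of $\langle2222\rangle$
\cite{as,heslop} to any number of points.

For $e=2$ we use in addition real-analyticity at all separated points, and the
fact that $f$ is bounded, locally uniformly in the other points, as any one
$x_k$ tends to infinity. The latter holds in a unitary theory. An operator of
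dimension $\Delta$ in the OPE of $A_{p_0}$ and $A_{p_k}$ contributes
$|x_k|^{2p_0-2p_k-\Delta}$, and its $USp(4)$ representation forces
$\Delta\geq2(p_0-p_k)$ \cite{efs}. We claim that \emph{under these conditions,
for any $n$,}
\be
\langle p_0\ldots p_n\rangle=\prod_{k=1}^ng_{0k}^{p_k}
\sum_{1\leq i<j\leq n}a_{ij}\,\frac{g_{ij}}{g_{0i}\,g_{0j}},
\label{nte}
\ee
\emph{with constant $a_{ij}$.}

By section 3 the operators with diagrams $(1^4)$ and $(2,1,1)$ annihilate $G$.
Their spacetime components give
\be
\Box_if=0,\qquad\del_i\wedge\del_kf=0 .
\ee
As a function of $x_i$, $f$ is thus harmonic with isolated singularities. Its
singular part at $x_j$ is $\sum_lb_l(\del_i)\,x_{ij}^{-4}$, where $b_l(q)$ is a
homogeneous polynomial of degree $l$ on the complex null cone $q^2=0$. The
coefficients of $b_l$ are integrals over a small sphere around $x_j$. They are
therefore analytic in the other points and bounded as $x_k\to\infty$, for
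$k\neq i,j$.

The second equation gives $q\wedge\del_kb_l=0$. The tensor $\del_k^{l+1}b_l$ is
then $q^{\otimes(l+1)}$ times a regular function of degree $-1$ on the punctured
cone, and such a function must vanish. So $b_l$ is a bounded polynomial in
$x_k$, and hence independent of it. Translation invariance removes the
dependence on $x_j$. Since $f$ has degree $-4$, only a constant $b_0$ survives.

Subtracting these terms for all pairs $i<j$ leaves a function which is harmonic,
regular and bounded in every variable. It is constant by Liouville's theorem and
zero by homogeneity. Now $g_{ij}$ is a solution whose $f$-component is a
non-zero multiple of $x_{ij}^{-4}$. As $f$ determines $G$, we obtain
$G=\sum a_{ij}g_{ij}$, which is \eq{nte}.

To construct globally regular solutions with $e\geq4$ we act with a product of
supercharges, a device familiar from $N=4$ Yang-Mills theory \cite{ehks}. Let
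$F$ be translation invariant, polynomial in $y$ and annihilated by the $S$'s,
and suppose that it has weight $(\det g_4)^{2-e}(\det g_2)^{e-4}$ under
$GL(4)\times GL(2)$. Then
\be
G=Q^8F
\label{q8}
\ee
obeys \eq{ward}, and so is a solution if all $2p_i\geq e$.

Only $S$-invariance needs checking. Let $Q_1$ and $S_1$ have opposite weights and
write $Q^8=Q_1Q'$. The anticommutator $h$ of $S_1$ and $Q_1$ is diagonal and
supertraceless, and it commutes with $Q_1$. Hence $hQ'F=0$ and
$S_1G=-Q_1S_1Q'F$. Moving $S_1$ to the right expresses $S_1Q'F$ through products
of six $Q$'s acting on $F$. The two omitted $Q$'s would have to be distinct and
have twice the weight of $Q_1$ in total, which is impossible. So $S_1G=0$.

For $e=4$ we can take $F$ to be any Poincar\'e invariant function $H(x)$ of
degree $-4$. The leading component of $G$ is then proportional to
\be
\Pf\Big(\sum_i\frac{\del}{\del x_i}\otimes y_i\Big)H .
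\ee

This bears on the conjecture of \cite{dp} that near-extremal correlators are
sums of products of lower-point ones. For $e=4$ and $n\geq4$, each such product
is either of the form $g_{ij}g_{kl}$ or independent of one of the points. If we
set $y_i=0$ for $i>1$, the leading component of every term is independent of
some $x_k$.

Now take $H=\prod_{i<j}(x_{ij}^2)^{-a}$ with $a=4/(n(n-1))$. The same component
is proportional to $(\det y_1)^2\,\Box_1^2H$. This is non-zero, since $0<a<1$,
and it tends to zero whenever one point goes to infinity. It cannot be a sum of
terms each independent of some point: its $n$-fold finite difference would
vanish, and sending the reference points to infinity in turn would make the
function itself zero. Thus the assumptions which imply \eq{nte} do not imply
factorisation for $e=4$, and that conjecture needs further dynamical input.

\section{Five-point functions}

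For five points there are nilpotent invariants, so the leading component need
not determine the correlator. We shall show that \emph{it does so for even
$e\leq6$, in particular for $\langle22222\rangle$ and $\langle pp222\rangle$. For
every even $e\geq8$ and $2p_i\geq e$ there are non-zero solutions, regular at all
separated points, whose leading component vanishes.} The case $e\leq4$ was
settled above.

Let $e=6$ and $X_4=0$. Suppose that the lowest term $\omega$ of $G$ has degree
$k>0$ in $\l$, and hence degree $6-k/2$ in $y$. By \eq{qs}, at fixed $x$ it is
invariant under the shifts $\delta\l_i=\epsilon y_i$ and $\delta\l_i=x_i\eta$.
For generic $x$, a $GL(4)$ transformation and a linear recombination of the
three points bring the $x_i$ to the form $\sigma_i^{AB}\varepsilon^{A'B'}$. Here
$\alpha=AA'$ is a pair of two-component indices and the $\sigma_i$ are
orthonormal symmetric matrices. The stabiliser of $x$ is the group $SL(2)'$
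acting on $A'$.

With an auxiliary spinor $z$ we form the binary quadratics and cubics
\be
y^{ab}(z)=\sum_i\sigma_i(z,z)\,y_i^{ab},\qquad
\chi^{A'a}(z)=\sum_i\sigma_i(z,z)\,z_A\l_i^{AA'a}.
\ee
Since $\sum_i\sigma_i(z,z)\sigma_i(z,\cdot)=0$, the sixteen components of $\chi$
are invariant under the eight $\eta$-shifts, and $\omega$ depends on $\l$ only
through them. It is a singlet of $SL(2)'$ and of the internal $SL(2)$, and it is
invariant under
\be
\delta\chi^{A'a}(z)=y^{ab}(z)\,\epsilon_b^{A'}(z)
\ee
for arbitrary odd linear forms $\epsilon$.

We first restrict to $y^{12}=0$, where the two values of $a$ decouple. Write
$y^{aa}=q(z)=\langle uz\rangle\langle wz\rangle$. An invariant depends on the
corresponding $\chi$ only through $\chi(u)$ and $\chi(w)$. A linear invariant of
degree $d$ in $q$ has the form
\be
\frac{\alpha\,\chi(u)+\beta\,\chi(w)}{\langle uw\rangle}.
\ee
Evaluating it on $\chi=\langle wz\rangle\ell(z)^2$, for arbitrary linear $\ell$,
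shows that $\alpha$ is a polynomial. Its degree in $u$ is $d-2$, and likewise for
$\beta$ and $w$. Hence $d\geq2$. By differentiation, the same bound holds for
any invariant which depends on $\chi$.

For a bilinear invariant with $d=2$ the denominator is $\langle uw\rangle^2$,
and the coefficients are again polynomials. Those of $\chi(u)\chi'(u)$ and
$\chi(w)\chi'(w)$ would have negative degree. Those of
$\chi(u)\chi'(w)\pm\chi(w)\chi'(u)$ have degree $(1,1)$ in $(u,w)$. Regularity
at $u=w$ excludes the upper sign and fixes the coefficient for the lower sign to
be a multiple of $\langle uw\rangle$. For odd $\chi$, the quadratic invariants
with $d=2$ therefore form the $SL(2)'$ triplet
\be
\Omega^{A'B'}=\frac{\chi^{(A'}(u)\,\chi^{B')}(w)}{\langle uw\rangle}.
\ee

On $y^{12}=0$ the degrees $k_a$ in $\chi^{A'a}$ and $d_a$ in $y^{aa}$ satisfy
$k_a+2d_a=6$. So either $k_a=0$ or $k_a=d_a=2$. As a single triplet gives no
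singlet, the only possibility is
$\omega=\kappa\,\Omega_1^{A'B'}\Omega_{2A'B'}$ for some constant $\kappa$.

To see that $\kappa=0$, set $y^{11}=y^{22}$. Then $\omega$ must be invariant
under the $SO(2)$ which rotates the index $a$. Let $\th_1,\th_2$ be the values of
$\chi^{A'1}$ at $u,w$, let $\th_3,\th_4$ be those of $\chi^{A'2}$, and put
$(rs)=\varepsilon_{A'B'}\th_r^{A'}\th_s^{B'}$. We have
\be
\omega\propto\kappa\,\big[(13)(24)-(14)(23)\big].
\ee
The variation $\delta\th_1=\th_3$ of the bracket gives
$(33)(24)-(34)(23)=\frac32(33)(24)$. This is non-zero, and no other part of the
variation has the same degrees in the $\th$'s. Hence $\kappa=0$.

So $\omega$ vanishes on $y^{12}=0$. By $SL(2)$ invariance it vanishes on the
whole hypersurface where the three quadratics $y^{ab}(z)$ are linearly
dependent. It is therefore divisible by their determinant $\Delta$, which is an
irreducible cubic. The quotient has the same invariances, but now
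$k_a+2d_a=3$ on $y^{12}=0$. This requires $k_a>0$ and $d_a\leq1$, so the quotient
also vanishes there and is again divisible by $\Delta$. Since $\omega$ has degree
at most five in $y$, it is zero. This proves the first statement.

For $e=8$ we use \eq{q8}. Let $H(x_i,y_i,\l_3)$ be a $GL(4)\times GL(2)$
covariant with the weight required of $F$. We define $F$ by evaluating $H$ on the
configuration obtained by the $S$-transformation with $\eta=-x_1^{-1}\l_1$. Then
$F$ is $S$-invariant and polynomial in $y$, and $F=H$ at $\l_1=0$.

The independent structures in $H$ are the singlets of $SL(2)'\times SL(2)$ of
degree $k$ in $\l_3$ and degree $4-k/2$ in $y$. The multiplicities of internal
spins $0,1,2$ are as follows, a dash marking an entry which is not needed.
\be
\begin{array}{c|ccccc}
k&0&2&4&6&8\\ \hline
SL(2)'\hbox{ singlets in }\l_3&1,0,0&1,3,0&6,3,1&1,3,0&1,0,0\\
\hbox{polynomials in }y&21,-,-&1,18,-&6,3,6&0,3,-&1,-,-\\
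\hbox{structures}&21&55&51&9&1
\end{array}
\ee
Thus $H$ contains $137$ arbitrary functions of the five cross-ratios,
multiplying structures which are rational in $x$. The leading component of $G$
is a quartic polynomial in the six inner products $y_i\cdot y_j$, and so has
only $126$ coefficients.

The vanishing of the leading component is therefore a system of $126$ linear
differential equations, with rational coefficients, for $137$ functions. The
ring of such operators is an Ore domain and embeds in a skew field. Hence there
is a non-zero column of operators $L$ such that $H=L\phi$ solves the system for
every function $\phi$.

The resulting $G$ is not identically zero. At $\l_1=0$ the coefficient of
$\l_2^8$ in $Q^8F$ is a non-zero multiple of $\Box_2^4H$, plus terms with fewer
spacetime derivatives. The operator $\phi\mapsto G$ thus has a non-zero
principal symbol. We take $\phi$ to be a polynomial in the ratios
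$x_{ij}^2/x_{14}^2$, multiplied by a high power of the common denominator of the
coefficients. This makes $G$ regular at all separated points, and some such
$\phi$ gives $G\neq0$. Multiplication by propagators gives examples for every
larger even $e$, which proves the second statement.

The five-point functions of the energy-momentum tensor and of all its
superpartners are thus fixed by that of the five scalar operators. For
$\langle84444\rangle$, on the other hand, superconformal symmetry and
analyticity leave room for information which the leading component does not
contain.

\end{document}
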